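\documentclass[fleqn]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\tP}{\tilde{\mathbf P}}
\newcommand{\tE}{\tilde{\mathbf E}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cp}{\mathsf{Cap}_\alpha}

\title{Necessary and sufficient conditions for stopping time convergence in regions with many small holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entrance time of a union of many small independent random sets (holes) is studied for an arbitrary Borel right process. It is assumed that single holes are negligible, and that the sum of the mean hitting potentials converges to the potential of a continuous additive functional $A$. Theorem~\ref{main} gives a necessary and sufficient condition for the entrance times to converge stably to the time of killing at rate $dA$. The condition says that the mean potential created at a typical hole by the other holes does not exceed the limit potential. A second requirement, at jump times, is automatic for Dirichlet forms. The same condition characterizes convergence of the entrance times of all the holes to a Cox process. In particular, the convergence theorem of Baxter and Nielsen Hernandez holds for nonlocal forms, and its energy hypotheses can be replaced by a sharp condition. For symmetric forms, its absolute continuity hypothesis is replaced by conditions which are necessary for the Cox limit. We also identify the limits that occur when the holes clump, and prove convergence for Brownian motion among independently moving balls.

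Mathematics classification numbers 60J45, 60K37, 31C25, 60G55
\end{abstract}

\section{Introduction}
Consider a Markov process $X$, an open set $U$ with exit time $\sigma$, and closed sets $\Lambda(n)$ with entrance times $\tau_n$. The function
\begin{equation}\label{dirichlet}
x\mapsto \EE_x\Big[\int_0^{\sigma}e^{-\alpha t}\one_{\{\tau_n>t\}}f(X_t)\,dt\Big]
\end{equation}
solves the Dirichlet problem in $U-\Lambda(n)$ with source $f$ and zero boundary values. If $\Lambda(n)$ consists of many small holes, one expects that in the limit $\one_{\{\tau_n>t\}}$ may be replaced by $e^{-A_t}$, where the additive functional $A$ is obtained by adding up the capacities of the holes. Stable convergence of $\tau_n$ is the precise form of this statement, and it gives weak convergence of the functions \eqref{dirichlet}. For Brownian motion the problem goes back to \cite{khruslov}, \cite{kac}, \cite{rt} and \cite{pv}, and the stopping time formulation was developed in \cite{bcj} and \cite{bdm}.

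Baxter and Nielsen Hernandez \cite[Theorem 2.1]{bn} proved stable convergence for independent holes when $X$ is associated with a local Dirichlet form and has an absolutely continuous resolvent. They require a limit measure of finite energy and an inequality for the mutual energies of the holes. These conditions are sufficient, but not necessary.

Theorem~\ref{main} below gives a necessary and sufficient condition. It uses no Dirichlet form, no duality and no path continuity. The result for Dirichlet forms, which contains the theorem of \cite{bn}, is Corollary~\ref{forms}. Theorem~\ref{clump} describes the limits when the condition fails, and Theorem~\ref{symmetric} deals with symmetric forms without absolute continuity. Since space-time processes are allowed, the holes may move. Convergence for independently moving holes was posed as a problem in \cite[Section 8]{bn}, and Proposition~\ref{moving} proves it for balls in dimension $d\ge3$. The theorems are stated in Section~\ref{results}. Standard facts used in the proofs are listed as (P1)--(P6) in Section~\ref{background}.

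\section{Main results}\label{results}

\subsection{Assumptions on the process}
Throughout, $X$ is a Borel right process \cite{sharpe} on a metrizable Lusin space $E$. It has an isolated cemetery point $\partial$, lifetime $\zeta$, augmented natural filtration $(\cF_t)$, shifts $\theta_t$, semigroup $p_t$ and resolvent $R_\alpha$. Functions on $E$ vanish at $\partial$. We fix $\alpha>0$ and a probability measure $\pi$ on $E$ with
\[
\pi p_t\le e^{\alpha t}\pi\quad\text{for all }t\ge0.
\]
Any normalized potential $\pi_0R_\alpha$ has this property. Let $D_B=\inf\{t\ge0:X_t\in B\}$ and $C(B)=\EE_\pi[e^{-\alpha D_B}]$. A set with $C(B)=0$ is \emph{$\pi$-polar}. A finite measure is \emph{smooth} if it charges neither $\pi$-polar nor semipolar sets. The absolute continuity condition
\begin{equation}\tag{AC}
\delta_xR_\alpha\ll\pi\quad\text{for $\pi$-a.e. }x
\end{equation}
is assumed only where stated.

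A \emph{jump time} is a stopping time $S>0$ such that some bounded c\`adl\`ag $\PP_\pi$-martingale jumps at $S$, a.s.\ on $\{S<\infty\}$. Its \emph{landing measure} is $\nu_S(B)=\PP_\pi(X_S\in B,\ S<\zeta)$.

We also fix a positive continuous additive functional $A$ whose potential
\[
u(x)=\EE_x\Big[\int_0^\infty e^{-\alpha t}\,dA_t\Big]
\]
belongs to $L^1(\pi)$. We write $A(I)$ for the increment of $A$ over an interval $I$.

\subsection{Random holes and stable convergence}
For each $n$, let $\Lambda_1,\dots,\Lambda_{\kappa_n}$ be independent random closed subsets of $E$, on a probability space $(\tilde\Omega,\tP)$ of environments. This means that there are independent $\sigma$-fields $\mathcal H_j$ such that the graph of $\Lambda_j$ belongs to $\mathcal H_j\times\mathcal B(E)$. Nonrandom holes are included. Objects with a subscript $j$ also depend on $n$, which is suppressed. Put
\[
\Lambda(n)=\bigcup_j\Lambda_j,\qquad D_j=D_{\Lambda_j},\qquad \tau_n=\min_jD_j,\qquad N_n=\sum_{j:\,D_j<\infty}\delta_{D_j}.
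\]

The letter $H$ always denotes a bounded $\cF_\infty$-measurable variable. Randomized stopping times $\sigma_n$ converge $\PP_\nu$-stably to $\sigma$ if $\EE_\nu[Hf(\sigma_n)]\to\EE_\nu[Hf(\sigma)]$ for all $H$ and all continuous $f$ on $[0,\infty]$ (\cite{renyi}, \cite{bc}). This convergence is metrizable. A randomized stopping time $\sigma$ is described by its \emph{survival process}, the conditional probability of $\{\sigma>t\}$ given the path.

Let $\tau$ be the time with survival process $e^{-A_t}$. Since $A$ is continuous, $\tau_n\to\tau$, $\PP_\nu$-stably in $\tP$-probability, exactly when
\begin{equation}\label{stable}
\EE_\nu[H;\ \tau_n>t]\to\EE_\nu[He^{-A_t}]\quad\text{in $\tP$-probability}
\end{equation}
for all $H$ and $t$. We say that $N_n$ converges \emph{to the Cox process directed by $A$}, $\PP_\nu$-stably in $\tP$-probability, if
\begin{equation}\label{cox}
\EE_\nu\big[He^{-\int f\,dN_n}\big]\to\EE_\nu\big[He^{-\int(1-e^{-f})\,dA}\big]\quad\text{in $\tP$-probability}
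\end{equation}
for all $H$ and all $f\in C_c^+[0,\infty)$.

Write $\QQ_\nu=\tP\times\PP_\nu$ and $\QQ=\QQ_\pi$, and use the same symbols for expectations. A finite measure $\nu$ is \emph{clear} of the holes if
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\QQ_\nu(\tau_n\le\delta)=0.
\]

\subsection{The convergence theorem}
Define
\begin{gather*}
e_j(x)=\EE_x[e^{-\alpha D_j}],\qquad \bar e_j=\tE[e_j],\\
u_n=\sum_je_j,\qquad\bar u_n=\sum_j\bar e_j,\qquad \phi_j=\sum_{i\ne j}\bar e_i .
\end{gather*}
Thus $\phi_j$ is the mean potential of the holes other than $\Lambda_j$. The standing hypotheses are the analogues of those in the classical Poisson limit theorem:
\begin{align}
&\bar u_n\to u\ \text{ in }L^1(\pi),\tag{H1}\\
&\max_je_j\to0\ \text{ in $\tP\times\pi$-measure}.\tag{H2}
\end{align}
Under (AC) it is enough, by Lemma~\ref{ac}, to have
\begin{equation}\label{weak}
\bar u_n\to u\text{ weakly in }L^1(\pi),\qquad\max_jC(\Lambda_j)\to0\text{ in $\tP$-probability}.
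\end{equation}

To say what a typical point of a hole is, choose any Borel measures $\mu_j$ with
\begin{equation}\label{test}
\mu_j(E)=\tE[C(\Lambda_j)],\qquad\mu_j(L)\le\tE[C(\Lambda_j\cap L)]\ \text{ for compact }L.
\end{equation}
One choice is always $\mu_j(B)=\QQ[e^{-\alpha D_j};\,X_{D_j}\in B]$.

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}. The following are equivalent.
\begin{description}
\item[(a)] $\tau_n\to\tau$, $\PP_\pi$-stably in $\tP$-probability.
\item[(b)] $N_n$ converges to the Cox process directed by $A$, $\PP_\pi$-stably in $\tP$-probability.
\item[(c)] The landing measure of every jump time is clear, and
\begin{equation}\label{sharp}
\lim_{n\to\infty}\sum_j\mu_j\{\phi_j>u+\eps\}=0\quad\text{for every }\eps>0 .
\end{equation}
\end{description}
When they hold, \eqref{stable} and \eqref{cox} hold for every clear probability measure $\nu$ with $\nu R_\alpha\ll\pi$, and in particular for every smooth one. Entrance times may then be replaced by hitting times.
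\end{theorem}

The first requirement in (c) will be called condition (J). Smooth measures are clear (Lemma~\ref{clear}), so (J) holds whenever all landing measures are smooth. This is the case if all martingales are continuous, or if semipolar sets are $\pi$-polar. For such processes \eqref{sharp} alone is necessary and sufficient. Examples in Section~\ref{counter} show that neither (H2) nor (J) can be omitted.

When \eqref{sharp} fails, the holes screen each other. The next theorem shows that the only effect is a nonrandom local reduction of the killing rate.

\begin{theorem}\label{clump}
Assume {\rm(AC)} and \eqref{weak}, and suppose that all landing measures are smooth. Then $\tau_n$ converges $\PP_\pi$-stably in $\tP$-probability if and only if the functions $\bar v_n(x)=\tE\,\EE_x[e^{-\alpha\tau_n}]$ converge weakly in $L^1(\pi)$. This always happens along a subsequence. The limit has survival process
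\[
\exp\Big(-\int_0^t\vartheta(X_s)\,dA_s\Big)
\]
for a nonrandom function $\vartheta:E\to[0,1]$. Explicitly, $\lim\bar v_n$ has an $\alpha$-excessive version $v$, there is $f$ with $v=\EE_\cdot[\int_0^\infty e^{-\alpha t}f(X_t)\,dA_t]$, $\pi$-a.e., and $\vartheta=f/(1-v)$.
\end{theorem}

\subsection{Dirichlet forms}\label{formsetting}
In this subsection $X$ is properly associated with a quasi-regular Dirichlet form $(\cE,D(\cE))$ on $L^2(m)$ \cite{mr}. The form need not be local or symmetric. Let $\eta$ be the Revuz measure of $A$, so that $u=G_\alpha\eta$. After deleting an exceptional set we may suppose that $X$ is a Borel right process and that $A$ is defined everywhere.

Choose $h_0\in L^1(m)$ with $0<h_0\le1$, and take $\pi=hm$, where $h$ is a constant multiple of $\hat G_\alpha h_0$. We use a strictly positive bounded version of $h$. The weight $w=\hat G_\alpha h$ is bounded, and $\pi(u)=\int w\,d\eta$. Thus $\eta$ may be any finite smooth measure, and it may also be infinite. By (P5), our smooth measures are the usual finite smooth measures, and all landing measures are smooth.

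Suppose that the holes are compact, with $\alpha$-equilibrium measures $\gamma_j$ depending measurably on the environment, and that $\tE[\Cp(\Lambda_j)]<\infty$. Put $\bar\gamma_j=\tE[\gamma_j]$ and $\bar\gamma^n=\sum_j\bar\gamma_j$. The \emph{energy hypothesis} of \cite{bn} is that $\eta$ has finite energy, that $G_\alpha\bar\gamma^n\to G_\alpha\eta$ weakly in $D(\cE)$, and that
\begin{equation}\label{energy}
\limsup_{n\to\infty}\sum_{i\ne j}\int G_\alpha\bar\gamma_i\,d\bar\gamma_j\le\int G_\alpha\eta\,d\eta .
\end{equation}

\begin{corollary}\label{forms}
Assume {\rm(AC)}. Suppose that $G_\alpha\bar\gamma^n\to G_\alpha\eta$ weakly in $L^1(\pi)$ and that $\max_j\Cp(\Lambda_j)\to0$ in $\tP$-probability. Then $\tau_n\to\tau$, $\PP_\nu$-stably in $\tP$-probability for every smooth probability measure $\nu$, if and only if
\begin{equation}\label{sharpform}
\lim_{n\to\infty}\sum_j\int\Big[1\wedge\Big(\sum_{i\ne j}G_\alpha\bar\gamma_i-G_\alpha\eta\Big)^+\Big]\,w\,d\bar\gamma_j=0 .
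\end{equation}
In that case \eqref{cox} holds as well. The energy hypothesis implies \eqref{sharpform}.
\end{corollary}

Weak convergence in $D(\cE)$ implies weak convergence in $L^1(\pi)$, so this contains \cite[Theorem 2.1]{bn}. Locality, finite energy and the bound on total capacity are no longer needed, and the bound on single capacities need not be deterministic. The conclusion concerns $\tau_n$ itself rather than $\tau_n\wedge\zeta$, even if the holes do not stay in a compact set.

For symmetric forms, the standing hypotheses are themselves necessary for the Cox limit.

\begin{theorem}\label{symmetric}
Let $\cE$ be symmetric, and assume only that $G_\alpha\bar\gamma^n\to G_\alpha\eta$ weakly in $L^1(\pi)$. Then statement {\rm(b)} holds if and only if {\rm(H1)}, {\rm(H2)} and \eqref{sharpform} hold. Under the energy hypothesis, {\rm(b)} is equivalent to {\rm(H2)} alone.
\end{theorem}

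No such necessity of (H1) and (H2) is claimed for nonsymmetric processes.

\subsection{Earlier work}
Inequality \eqref{energy} originates in \cite{pv}. The proof of Lemma~\ref{energylemma} shows that it amounts to $\sum_j\int|\phi_j-u|\,d\bar\gamma_j\to0$. Condition \eqref{sharp} is the corresponding convergence in measure.

For elliptic operators, the theory of relaxed Dirichlet problems characterizes convergence through capacities or solutions associated with the whole set $\Lambda(n)$ (\cite{bdm}, \cite{dg}, and \cite{balzano} for random holes). The formula $\vartheta=f/(1-v)$ in Theorem~\ref{clump} is of this kind, and is modelled on \cite{dg}. Condition \eqref{sharpform}, by contrast, involves only the mean equilibrium measures of single holes.

Stationary Euclidean models have been treated under weak assumptions on the holes in \cite{ghv} and \cite{sato}, and for the fractional Laplacian in \cite{cm}. Those models allow some dependence between holes, and are not contained in ours.

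The use of conditional means to prove a Poisson limit, in Section~\ref{criterion}, follows a well-known pattern \cite{brown}. Definition~\ref{simple} plays the role of Leadbetter's anticlustering condition, and $\vartheta$ that of his extremal index \cite{leadbetter}.

\section{Potential estimates and stable convergence facts}
Stopping times and conditional expectations refer to $\PP_\pi$, with the environment held fixed. Put
\[
V_n(dt)=e^{-\alpha t}N_n(dt),\qquad V(dt)=e^{-\alpha t}dA_t,\qquad r_n(s)=\sum_j\one_{\{D_j\le s\}}e_j(X_s).
\]
The quantity $r_n$ controls returns to holes already visited. Indeed $N_n\{s\}\le r_n(s)$, and the Markov property gives
\begin{gather}
\EE_\pi\big[\#\{j:\Lambda_j\text{ is visited in }[0,s]\text{ and in }[s,t]\}\,\big|\,\cF_s\big]\le e^{\alpha(t-s)}r_n(s),\label{returns}\\
\EE_\pi[V_n(s,\infty)\,|\,\cF_s]=e^{-\alpha s}\big(u_n(X_s)-r_n(s)\big).\label{future}
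\end{gather}

The first part of the next lemma is essentially \cite[Lemma 9.7]{bn}.

\begin{lemma}\label{ac}
Assume {\rm(AC)}. If nonnegative $\alpha$-supermedian functions $f_n$ converge weakly in $L^1(\pi)$, they converge in norm, and the limit has an $\alpha$-excessive version. Also \eqref{weak} implies {\rm(H1)} and {\rm(H2)}.
\end{lemma}
\begin{proof}
The kernels $\beta R_{\alpha+\beta}$ are contractions of $L^1(\pi)$. By right continuity of paths they tend strongly to the identity as $\beta\to\infty$. Let $k_x$ be the density of $\beta\delta_xR_{\alpha+\beta}$, and let $f$ be the weak limit. In the inequality $f_n(x)\ge\pi((k_x\wedge c)f_n)$, let $n$, $c$ and $\beta$ tend to infinity in turn. This gives $\liminf f_n\ge f$ a.e. As $\pi(f_n)\to\pi(f)$, norm convergence follows. The function $\liminf f_n$ is then a supermedian version of $f$, and its excessive regularization is also a version.

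In particular \eqref{weak} gives (H1). Since each $e_j$ is supermedian,
\[
\max_je_j(x)\le c\max_jC(\Lambda_j)+\pi\big((k_x-c)^+\big)+\big(u_n-\beta R_{\alpha+\beta}u_n\big)(x).
\]
The last term is nonnegative, and its mean tends to $\pi(u-\beta R_{\alpha+\beta}u)$. Taking limits in the same order gives (H2).
\end{proof}

In the next three lemmas (H1) and (H2) are assumed.

\begin{lemma}\label{means}
We have $\sum_j\tE[\pi(e_j^2)]\to0$, $u_n\to u$ in $L^1(\tP\times\pi)$, and $\QQ[r_n(s)]\to0$ for each $s$. If $I=(s,t]$ or $I=[s,t]$, then
\begin{equation}\label{comp}
\EE_\pi[N_n(I)-A(I)\,|\,\cF_s]\to0\quad\text{in }L^1(\QQ).
\end{equation}
\end{lemma}
\begin{proof}
By independence,
\[
\sum_j\tE[e_j(x)^2]\le\eps\bar u_n(x)+\sum_j\tP(e_j(x)>\eps)\le\eps\bar u_n(x)-\log\tP\big(\max_je_j(x)\le\eps\big).
\]
So the left side tends to zero in measure. It is dominated by $\bar u_n$, so it tends to zero in $L^1(\pi)$. It also bounds the variance of $u_n(x)$, which gives $u_n\to u$. Since $\pi p_s\le e^{\alpha s}\pi$, we obtain $u_n(X_s)\to u(X_s)$ in $L^1(\QQ)$.

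Next, $r_n(s)\le N_n[0,s]\max_je_j(X_s)$ and $\QQ[N_n[0,s]]\le e^{\alpha s}\pi(\bar u_n)$. Hence $r_n(s)\to0$ in probability, and also in $L^1$ because $r_n(s)\le u_n(X_s)$.

Now \eqref{future} gives \eqref{comp} with $V_n,V$ in place of $N_n,A$. To remove the discount, divide $I$ into intervals of length at most $\delta$ and replace $e^{\alpha t}$ by a constant on each. The resulting error is at most $(e^{\alpha\delta}-1)\QQ[N_n(I)+A(I)]$.
\end{proof}

A superscript $\beta$ on $e_j,\bar u_n,\phi_j$ or $u$ means that the discount rate $\alpha$ is replaced by $\alpha+\beta$. For large $\beta$, $\phi^\beta_j$ measures the chance of meeting another hole almost at once. The next lemma identifies this short range potential with the excess $\phi_j-u$.

\begin{lemma}\label{key}
For each $\beta>0$, $\bar u_n^\beta\to u^\beta$ in $L^1(\pi)$. Let $\sigma_j$ be any stopping times depending measurably on the environment. Then for all $T,\eps>0$,
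\begin{equation}\label{keyeq}
\lim_{\beta\to\infty}\limsup_{n\to\infty}\QQ\big(\exists j:\ \sigma_j\le T,\ |\phi_j^\beta-(\phi_j-u)|(X_{\sigma_j})>\eps\big)=0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda=\alpha+\beta$. The Markov property gives $u^\beta=u-\beta R_\lambda u$ off the $\pi$-polar set $\{u=\infty\}$. It also gives $e_i-e_i^\beta=\beta\EE_\cdot[\int_0^{D_i}e^{-\lambda s}e_i(X_s)\,ds]$. Thus
\[
e_i^\beta=e_i-\beta R_\lambda e_i+q_i,\qquad q_i=\beta\,\EE_\cdot\Big[\int_{D_i}^\infty e^{-\lambda s}e_i(X_s)\,ds\Big].
\]
Put $\bar q_n=\sum_i\tE[q_i]$. Since $e^{-\alpha s}\QQ[r_n(s)]\le\pi(\bar u_n)$, dominated convergence gives
\[
\pi(\bar q_n)=\beta\int_0^\infty e^{-\lambda s}\QQ[r_n(s)]\,ds\to0 .
\]
The first assertion follows. Summing over $i\ne j$ gives, for every $j$,
\[
|\phi_j^\beta-(\phi_j-u)|\le u^\beta+\Delta_n,\qquad\Delta_n=\beta R_\lambda\big(|\bar u_n-u|+\max_i\bar e_i\big)+\bar q_n,
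\]
and $\pi(\Delta_n)\to0$.

For any stopping time $S$ we have $S+D_i\circ\theta_S\ge D_i$, and therefore $\EE_\pi[e^{-\lambda S}\Delta_n(X_S)]\le\pi(\Delta_n)$. Also
\[
\EE_\pi[e^{-\alpha S}u^\beta(X_S)]\le c_\beta:=\EE_\pi\Big[\sup_t\int_t^\infty e^{-\beta(s-t)}V(ds)\Big].
\]
Since $V$ has no atoms and has integrable mass, $c_\beta\to0$. Let $S$ be the first of the times $\sigma_j$ at which $(u^\beta+\Delta_n)(X_{\sigma_j})>\eps$. Then $\eps\,\QQ(S\le T)\le e^{\alpha T}c_\beta+e^{\lambda T}\pi(\Delta_n)$, which proves \eqref{keyeq}.
\end{proof}

\begin{lemma}\label{clear}
Every smooth measure $\nu$ is clear and satisfies $\nu R_\alpha\ll\pi$.
\end{lemma}
\begin{proof}
If $\pi(B)=0$ then $R_\alpha\one_B=0$, $\pi$-a.e., and hence $\nu$-a.e.\ by (P2).

Let $\lambda=\alpha+\beta$, let $T_n$ be the hitting time of $\Lambda(n)$, and put $g_n=\tE\,\EE_\cdot[e^{-\lambda T_n}]$. This function is $\lambda$-excessive, and $g_n\le1\wedge\bar u_n^\beta$. By (P1), $\nu(g_n)=\QQ_\nu[e^{-\lambda\tau_n}]$. Pass to a subsequence along which $\nu(g_n)$ tends to its upper limit and $\bar u^\beta_n\to u^\beta$, $\pi$-a.e. By Mazur's lemma there are convex combinations $g_k'$ of $\{g_n:n\ge k\}$ which converge $\nu$-a.e.

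By (P1) there is a $\lambda$-excessive $g\le\liminf g'_k$, with equality $\nu$-a.e. The inequality $g\le1\wedge u^\beta$ holds $\pi$-a.e., and hence $\nu$-a.e.\ by (P2). Therefore
\[
\limsup_n\QQ_\nu(\tau_n\le1/\lambda)\le e\,\nu(g)\le e\,\nu(1\wedge u^\beta).
\]
The right side tends to zero as $\beta\to\infty$, since $u<\infty$, $\nu$-a.e.
\end{proof}

The following lemma takes the place of the continuity of martingales, on which the proof in \cite{bn} depends.

\begin{lemma}\label{mart}
Assume {\rm(J)}. Let $M$ be a bounded c\`adl\`ag martingale, and put $o_\delta(t)=\sup\{|M_t-M_s|:(t-\delta)^+\le s\le t\}$. Then $\EE_\pi[\int_0^To_\delta\,dA]\to0$ as $\delta\to0$, and for $\eps>0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\QQ\big(\exists j:\ D_j\le T,\ o_\delta(D_j)>\eps\big)=0 .
\]
\end{lemma}
\begin{proof}
The first statement holds because $o_\delta(t)\to0$ for all but countably many $t$. Let $S_1<S_2<\cdots$ be the times at which $M$ jumps by more than $\eps/2$. These are jump times, and $S_k\to\infty$. With probability tending to one as $\delta\to0$, we have $o_\delta\le\eps$ on $[0,T]-\bigcup_k[S_k,S_k+\delta]$. By the strong Markov property, the probability that $[S_k,S_k+\delta]$ contains a point of $N_n$ is at most $\QQ_{\nu_{S_k}}(\tau_n\le\delta)$. Now apply (J).
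\end{proof}

\begin{lemma}\label{initial}
For any $\nu$, \eqref{cox} implies \eqref{stable}. If \eqref{cox} holds for $\pi$, it holds for every clear probability measure $\nu$ with $\nu R_\alpha\ll\pi$.
\end{lemma}
\begin{proof}
If $f_1$ vanishes off $[0,t]$ and $f_2\ge k$ on $[0,t]$, then
\[
e^{-\int f_2\,dN_n}-e^{-k}\le\one_{\{\tau_n>t\}}\le e^{-\int f_1\,dN_n}.
\]
Since $A$ is continuous, the first statement follows.

For the second, note that \eqref{cox} passes to any initial law which is absolutely continuous with respect to $\pi$ on $E$, by absorbing a truncated density into $H$. This applies to the law $\nu_\delta$ of $X_s$ under $\PP_\nu$, where $s$ is independent and uniform on $[0,\delta]$.

It suffices to take $H=\prod_if_i(X_{t_i})$, with continuous $f_i:E\cup\{\partial\}\to[0,1]$. Let $F_n$ and $F$ be the two exponentials in \eqref{cox}. Let $\omega$ be the modulus of continuity of $f$ at $\delta$, and let $\chi\in C_c^+$ equal one on an interval $[0,T]$ containing the support of $f$. If $s\le\delta<\tau_n$ then $D_j=s+D_j\circ\theta_s$ for all $j$. Hence
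\begin{multline*}
\big|\EE_\nu[HF_n]-\EE_{\nu_\delta}[HF_n]\big|\le\PP_\nu(\tau_n\le\delta)+\sup_{s\le\delta}\EE_\nu|H-H\circ\theta_s|\\
+\EE_{\nu_\delta}\big[1-e^{-\omega\int\chi\,dN_n}\big].
\end{multline*}
Let $n\to\infty$ and then $\delta\to0$. The three terms tend to zero in probability, by clearness, by right continuity, and by \eqref{cox} for $\nu_\delta$, respectively. Finally $\EE_{\nu_\delta}[HF]\to\EE_\nu[HF]$.
\end{proof}

\section{A criterion in terms of paths}\label{criterion}
\begin{definition}\label{simple}
Let $\Gamma_n(T,\delta)$ be the event that $D_i,D_j\le T$ and $|D_i-D_j|\le\delta$ for some $i\ne j$. The sequence $N_n$ is \emph{asymptotically simple} if, for each $T$, the variables $N_n[0,T]$ are uniformly integrable under $\QQ$ and
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\QQ(\Gamma_n(T,\delta))=0 .
\]
\end{definition}

\begin{theorem}\label{crit}
Assume {\rm(H1)} and {\rm(H2)}. Each of statements {\rm(a)} and {\rm(b)} holds if and only if $N_n$ is asymptotically simple and {\rm(J)} holds.
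\end{theorem}
\begin{proof}
By Lemma~\ref{initial}, (b) implies (a).

Assume (a). For $I=[s,t]$ let $B_n(I)=\{\tau_n\circ\theta_s\le t-s\}$, the event that $\Lambda(n)$ is visited during $I$. We claim that
\begin{equation}\label{window}
\QQ[H;B_n(I)]\to\EE_\pi[H(1-e^{-A(I)})].
\end{equation}
By density, take $H=H_1\cdot(H_2\circ\theta_s)$ with $H_1$ bounded and $\cF_s$-measurable. The measure $\EE_\pi[H_1;X_s\in\cdot\,]$ has a bounded density $g$ with respect to $\pi$ on $E$. The left side of \eqref{window} is $\QQ[g(X_0)H_2;\tau_n\le t-s]$, so the claim follows from (a).

By \eqref{returns} and Lemma~\ref{means}, $\QQ(N_n(I)\ge1)=\QQ(B_n(I))+o(1)$. Together with \eqref{comp} and \eqref{window}, this gives
\[
\lim_n\QQ[(N_n(I)-1)^+]=\EE_\pi[A(I)-1+e^{-A(I)}]\le\EE_\pi[A(I)\wedge A(I)^2].
\]
Let $I_k=[k\delta,(k+2)\delta]$ for $0\le k\le T/\delta$, and put $\Sigma_n=\sum_k(N_n(I_k)-1)^+$. Since $A$ is continuous, $\lim_\delta\lim_n\QQ[\Sigma_n]=0$. We have $N_n[0,T]\le T/\delta+1+\Sigma_n$, and $\Sigma_n\ge1$ on $\Gamma_n(T,\delta)$. So $N_n$ is asymptotically simple.

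For a jump time $S$,
\[
\QQ_{\nu_S}(\tau_n\le\delta)\le\PP_\pi(T<S<\infty)+\sum_k\QQ\big(k\delta\le S<(k+1)\delta,\ B_n(I_k)\big).
\]
By \eqref{window}, the sum has limit at most $\EE_\pi[1\wedge\max_kA(I_k)]$. Letting $\delta\to0$ and then $T\to\infty$ proves (J).

Now assume asymptotic simplicity and (J). Let $I$ be $(s,t]$ or $[s,t]$, and let $Y_n$ be $\cF_s$-measurable in each environment, with $|Y_n|\le1$. We first show that
\begin{equation}\label{nonadapted}
\EE_\pi\big[HY_n(N_n(I)-A(I))\big]\to0\quad\text{in }L^1(\tP).
\end{equation}
With $M_t=\EE_\pi[H|\cF_t]$, this expectation equals $\EE_\pi[Y_n\int_IM\,d(N_n-A)]$. Divide $I$ into intervals of length at most $\delta$, and on each replace $M$ by its value at the left endpoint. The resulting expression tends to zero by \eqref{comp}. The error is at most $\QQ[\int_Io_\delta\,d(N_n+A)]$. By Lemma~\ref{mart} and uniform integrability, this vanishes as $n\to\infty$ and then $\delta\to0$. So \eqref{nonadapted} holds.

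Let $f\in C_c^+$ have support in $[0,T]$, and put $g=1-e^{-f}$. Partition $[0,T]$ into consecutive right-closed intervals $J_k$ of length at most $\delta$, with left endpoints $t_k$. Put
\[
Y_{n,k}=\exp\Big(-\sum_{l<k}\int_{J_l}f\,dN_n\Big),\qquad H_k=\exp\Big(-\sum_{l>k}\int_{J_l}g\,dA\Big).
\]
By telescoping,
\[
e^{-\int f\,dN_n}-e^{-\int g\,dA}=\sum_kY_{n,k}H_k\Big(e^{-\int_{J_k}f\,dN_n}-e^{-\int_{J_k}g\,dA}\Big).
\]
The first exponential in parentheses is $\prod_{D_j\in J_k}(1-g(D_j))$. It differs from $1-\int_{J_k}g\,dN_n$ by at most $N_n(J_k)\one_{\{N_n(J_k)\ge2\}}$. Hence the sum differs from $-\sum_kg(t_k)Y_{n,k}H_k(N_n(J_k)-A(J_k))$ by at most
\[
N_n[0,T]\one_{\Gamma_n(T,\delta)}+\sum_kA(J_k)\wedge A(J_k)^2+\omega_g(\delta)\big(N_n[0,T]+A_T\big),
\]
where $\omega_g$ is the modulus of continuity. The mean of this bound vanishes as $n\to\infty$ and then $\delta\to0$. Multiplying by $H$ and applying \eqref{nonadapted} to each $HH_k$ proves (b).
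\end{proof}

\section{Proof of Theorem~\ref{main}}
Assume (H1) and (H2). It remains to relate \eqref{sharp} to asymptotic simplicity. Given nonrandom compact sets $L_j$, write $\sigma_j=D_{\Lambda_j\cap L_j}$. Then $\sigma_j\ge D_j$, and $X_{\sigma_j}\in\Lambda_j\cap L_j$ if $\sigma_j<\infty$. The time $\sigma_j$ depends only on $\Lambda_j$ and the path. By \eqref{test},
\begin{equation}\label{lower}
\sum_j\mu_j(L_j)\le\QQ[W_n],\qquad\text{where }W_n=\sum_je^{-\alpha\sigma_j}.
\end{equation}

\begin{lemma}\label{ui}
If $\phi_j\le u+1$ on $L_j$ for all $j$ and $n$, then $W_n$ is uniformly integrable.
\end{lemma}
\begin{proof}
Let $\rho_k$ be the $k$th smallest of the $\sigma_j$, and let $\rho_k^i$ be the $k$th smallest when $\sigma_i$ is left out. These times are infinite if there are too few holes. We have $\sigma_i\ge\rho_k^i$ for all but at most $k$ indices $i$. The strong Markov property therefore gives
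\[
\QQ[(W_n-k)^+]\le\sum_i\QQ[e^{-\alpha\sigma_i};\,\sigma_i\ge\rho_k^i]\le\sum_i\QQ\big[e^{-\alpha\rho^i_k}e_i(X_{\rho^i_k})\big].
\]
Since $\rho_k^i$ does not depend on $\Lambda_i$, we may replace $e_i$ by $\bar e_i$ in the last sum. Each $\rho_k^i$ equals $\rho_k$ or $\rho_{k+1}$, and $\bar u_n\le u+2$ on every $L_j$. Hence
\[
\QQ[(W_n-k)^+]\le\sum_{l=k}^{k+1}\QQ\big[e^{-\alpha\rho_l}(u(X_{\rho_l})+2)\big]\le2\,\QQ\big[V[\rho_k,\infty)+2e^{-\alpha\rho_k}\big].
\]
Since $ke^{-\alpha\rho_k}\le W_n$ and $\QQ[W_n]\le\pi(\bar u_n)$, we have $\rho_k\to\infty$ in probability as $k\to\infty$, uniformly in $n$. So the right side tends to zero uniformly in $n$.
\end{proof}

\begin{lemma}\label{suff}
Condition \eqref{sharp} implies that $N_n$ is asymptotically simple.
\end{lemma}
\begin{proof}
Fix $\eps\in(0,1)$. By \eqref{sharp} and inner regularity there are compact sets $L_j\subset\{\phi_j\le u+\eps\}$ with $\sum_j\mu_j(E-L_j)\to0$. By \eqref{test} and \eqref{lower},
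\begin{equation}\label{close}
\QQ\Big[\sum_j(e^{-\alpha D_j}-e^{-\alpha\sigma_j})\Big]\to0 .
\end{equation}
With Lemma~\ref{ui}, this proves that $N_n[0,T]$ is uniformly integrable.

Let $\delta<1$. By \eqref{close}, with probability tending to one, $\sigma_j\le D_j+\delta$ whenever $D_j\le T$. On this event, $\Gamma_n(T,\delta)$ implies that $\sigma_j\le T+1$ and $D_i\circ\theta_{\sigma_j}\le2\delta$ for some $i\ne j$.

Fix $j$, and condition on $\Lambda_j$ and on the path up to $\sigma_j$. By independence, the probability that such an $i$ exists is at most $e^{2\delta(\alpha+\beta)}\phi_j^\beta(X_{\sigma_j})$. Let $B$ be the event in \eqref{keyeq}, with $T+1$ in place of $T$. Off $B$ we have $\phi_j^\beta(X_{\sigma_j})\le2\eps$ whenever $\sigma_j\le T+1$. Summing over the $j$ for which this last inequality holds gives
\[
\QQ(\Gamma_n(T,\delta))\le o(1)+\QQ(B)+2\eps\,e^{2\delta(\alpha+\beta)}\,\QQ[N_n[0,T+1]].
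\]
Let $n\to\infty$, $\delta\to0$, $\beta\to\infty$ and $\eps\to0$, in that order.
\end{proof}

\begin{lemma}\label{nec}
If $N_n$ is asymptotically simple then \eqref{sharp} holds.
\end{lemma}
\begin{proof}
Take any compact sets $L_j\subset\{\phi_j>u+\eps\}$. By \eqref{lower} and inner regularity it suffices to show that $\QQ[W_n]\to0$. With $\rho=\min_j\sigma_j$,
\[
W_n\le e^{-\alpha\rho}N_n[0,T]+V_n(T,\infty).
\]
By \eqref{future}, $\QQ[V_n(T,\infty)]\to\EE_\pi[V(T,\infty)]$, which is small for large $T$. In view of uniform integrability, it is therefore enough to prove that $\QQ(\rho\le T)\to0$ for each $T$.

Let $U_j=\sum_{i\ne j}e_i^\beta$, and fix $\eps'>0$. Let $S$ be the first of the times $\sigma_j$ at which $U_j(X_{\sigma_j})>\eps'$, and let $J$ be the least corresponding index. The strong Markov property gives
\[
\eps'\,\QQ(S\le T)\le\QQ\Big[\sum_{i\ne J}e^{-(\alpha+\beta)D_i\circ\theta_S};\ S\le T\Big].
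\]
Let $\delta<1$. The terms with $D_i\circ\theta_S>\delta$ contribute at most $e^{-\beta\delta}e^{\alpha T}\pi(\bar u_n)$. The remaining terms have sum at most $N_n[0,T+1]$, and they are absent unless two holes are visited during $[S,S+\delta]$. If that happens, then either $\Gamma_n(T+1,2\delta)$ occurs, or some $\Lambda_i$ is visited during $[D_i+\delta,T+1]$. By \eqref{returns}, the second event has probability at most
\[
e^{\alpha(T+1)}\sum_{k\le(T+1)/\delta}\QQ[r_n(k\delta)],
\]
which tends to zero. Letting $n\to\infty$, $\beta\to\infty$ and $\delta\to0$ gives $\lim_\beta\limsup_n\QQ(S\le T)=0$. Since $\eps'$ is arbitrary, uniform integrability yields
\begin{equation}\label{quenched}
\lim_{\beta\to\infty}\limsup_{n\to\infty}\sum_j\QQ\big[1\wedge U_j(X_{\sigma_j});\ \sigma_j\le T\big]=0 .
\end{equation}

For fixed $x$ the variables $e_i^\beta(x)$ are independent and lie in $[0,1]$, so
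\[
\tE[1\wedge U_j(x)]\ge1-\tE\Big[\prod_{i\ne j}(1-e_i^\beta(x))\Big]\ge1-e^{-\phi_j^\beta(x)}.
\]
Thus \eqref{quenched} remains true with $1-e^{-\phi_j^\beta}$ in place of $1\wedge U_j$. Let $B$ be the event in \eqref{keyeq}, with $\eps/2$ in place of $\eps$. On $\{\rho\le T\}-B$, some $j$ has $\sigma_j\le T$ and $\phi_j^\beta(X_{\sigma_j})>\eps/2$. Hence the modified sum is at least $(1-e^{-\eps/2})(\QQ(\rho\le T)-\QQ(B))$. Lemma~\ref{key} now gives $\QQ(\rho\le T)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The equivalences follow from Theorem~\ref{crit} and Lemmas~\ref{suff} and~\ref{nec}. Other initial laws are covered by Lemmas~\ref{initial} and~\ref{clear}. Hitting and entrance times agree on $\{\tau_n>0\}$, and $\QQ_\nu(\tau_n=0)\to0$ for clear $\nu$.
\end{proof}

\section{Clumped holes}
\begin{proof}[Proof of Theorem~\ref{clump}]
If $\tau_n$ converges stably in probability, then $\bar v_n$ converges weakly, by bounded convergence. Weakly convergent subsequences exist because $0\le\bar v_n\le1$. Suppose now that $\bar v_n\to v$ weakly.

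Let $v_n=\EE_\cdot[e^{-\alpha\tau_n}]$. Deleting $\Lambda_j$ changes $v_n$ by at most $e_j$. For bounded $g$, the Efron--Stein inequality therefore bounds the variance of $\pi(gv_n)$ by $\|g\|_\infty^2\sum_j\tE[\pi(e_j^2)]$. This tends to zero by Lemmas~\ref{ac} and~\ref{means}. So every subsequence has a further subsequence along which, in almost every environment, $v_n\to v$ weakly and the realized holes satisfy (H1) and (H2). Fix such an environment and regard the holes as nonrandom. By (P4) it suffices to identify the survival process $Z$ of an arbitrary stable limit point.

The function $v_n$ is $\alpha$-supermedian. So is
\[
u_n-v_n=\EE_\cdot\Big[\int_0^\infty\alpha e^{-\alpha t}(N_n[0,t]-1)^+\,dt\Big],
\]
because at most $N_n[0,t]$ holes are visited during $[s,t]$. By Lemma~\ref{ac}, $v_n\to v$ in $L^1(\pi)$, and $u=v+v'$ a.e., where $v$ and $v'$ may be taken $\alpha$-excessive. The set where $u<\infty$ and $R_\alpha\one_{\{u\ne v+v'\}}=0$ is absorbing and carries $\pi$, and $u=v+v'$ everywhere on it. On this set (P3) provides the function $f$. Thus
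\begin{equation}\label{mart1}
e^{-\alpha t}v(X_t)+\int_0^te^{-\alpha s}f(X_s)\,dA_s\quad\text{is a martingale.}
\end{equation}

Let $H\ge0$ and $M_t=\EE_\pi[H|\cF_t]$. Take $s<t$ outside the countable set in (P4), and a partition $(s_l)$ of $[s,t]$ of mesh $\delta$. Optional stopping gives
\begin{multline*}
\EE_\pi[H;\,s<\tau_n\le t]\le\sum_l\EE_\pi\big[M_{s_l}\one_{\{\tau_n>s\}}N_n(s_l,s_{l+1}]\big]\\
+\EE_\pi[o_\delta(\tau_n);\,\tau_n\le t].
\end{multline*}
By \eqref{comp} and Lemmas~\ref{clear} and~\ref{mart}, in the limit $\EE_\pi[H(Z_s-Z_t)]\le\EE_\pi[HZ_s(A_t-A_s)]$. Hence, almost surely, $Z_s-Z_t\le Z_s(A_t-A_s)$ for all $s<t$. Also $\EE_\pi[1-Z_t]\le\EE_\pi[A_t]$, so $Z_0=1$. It follows that $Z$ is continuous and strictly positive, and that $dZ_t=-a_tZ_t\,dA_t$ with $0\le a_t\le1$.

For $\cF_s$-measurable $H$,
\[
\EE_\pi[He^{-\alpha\tau_n};\,\tau_n>s]=\EE_\pi[He^{-\alpha s}v_n(X_s);\,\tau_n>s].
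\]
Since $v_n(X_s)\to v(X_s)$ in $L^1$, passing to the limit gives
\begin{equation}\label{mart2}
Z_se^{-\alpha s}v(X_s)=\EE_\pi\Big[\int_s^\infty e^{-\alpha t}a_tZ_t\,dA_t\,\Big|\,\cF_s\Big].
\end{equation}
By right continuity this holds for all $s$, and then at all finite stopping times. The right side is strictly less than $Z_se^{-\alpha s}$. By the section theorem, almost surely $v(X_t)<1$ for all $t$.

Finally, apply the product rule to the left side of \eqref{mart2}, using \eqref{mart1}, and compare the continuous parts of finite variation. The result is
\[
e^{-\alpha t}Z_t\big(f(X_t)+a_tv(X_t)\big)\,dA_t=e^{-\alpha t}Z_ta_t\,dA_t .
\]
So $a_t=f(X_t)/(1-v(X_t))$, $dA$-a.e. This does not depend on the environment or on the subsequence. The set where $f/(1-v)$ is undefined or exceeds one is not charged by $A$, and we may put $\vartheta=0$ there.
\end{proof}

\section{Processes associated with Dirichlet forms}
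We use the setting of Section~\ref{formsetting}. By (P6), $e_j=G_\alpha\gamma_j$ q.e. Integrating against measures of finite energy shows that $\bar e_j=G_\alpha\bar\gamma_j$ q.e. The measure $\bar\gamma_j$ is finite and has bounded potential, so it has finite energy.

For compact $L$, the domination principle gives
\[
\int_Lw\,d\gamma_j=\pi\big(G_\alpha(\one_L\gamma_j)\big)\le C(\Lambda_j\cap L),\qquad\text{and}\qquad\int w\,d\gamma_j=C(\Lambda_j).
\]
Thus $\mu_j=w\bar\gamma_j$ satisfies \eqref{test}, and $C(\Lambda_j)\le\|w\|_\infty\Cp(\Lambda_j)$. The total mass $\sum_j\mu_j(E)=\pi(\bar u_n)$ is bounded, so \eqref{sharp} is equivalent to \eqref{sharpform}. Corollary~\ref{forms} now follows from Theorem~\ref{main}, Lemmas~\ref{ac} and~\ref{clear}, and the next lemma.

\begin{lemma}\label{energylemma}
Under {\rm(H1)} and {\rm(H2)}, the energy hypothesis implies \eqref{sharpform}.
\end{lemma}
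\begin{proof}
Take any compact sets $L_j\subset\{\phi_j<u-\eps\}$, and put $L=\bigcup_jL_j$. Since $\phi_j^\beta\ge0$, Lemma~\ref{key} applied to the times $D_{L_j}$ shows that $D_L\to\infty$ in probability as $n\to\infty$. Hence the reduced function $u_L=\EE_\cdot[V[D_L,\infty)]$ tends to zero in $L^1(\pi)$.

By (P6), $\cE_\alpha(u_L,u_L)=\cE_\alpha(u_L,u)$. By the sector condition $u_L$ is bounded in $D(\cE)$, so it tends to zero weakly. The same identity then gives convergence in norm. Therefore
\[
\sum_j\int_{L_j}u\,d\bar\gamma_j\le\int u_L\,d\bar\gamma^n=\cE_\alpha(\bar u_n,u_L)\to0 .
\]
By inner regularity and weak convergence,
\[
\limsup_n\sum_j\int(u-\phi_j)^+d\bar\gamma_j\le\lim_n\int(u\wedge\eps)\,d\bar\gamma^n=\int(u\wedge\eps)\,d\eta .
\]
Since $\eps$ is arbitrary, the left side is zero. Now
\[
\sum_j\int(\phi_j-u)^+d\bar\gamma_j=\sum_j\int\phi_j\,d\bar\gamma_j-\int u\,d\bar\gamma^n+\sum_j\int(u-\phi_j)^+d\bar\gamma_j ,
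\]
and this tends to zero by \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetric}]
By Theorem~\ref{main} and Lemma~\ref{energylemma}, three implications remain to be proved.

\emph{Statement {\rm(b)} implies {\rm(H2)}.} Apply \eqref{cox} to $\eps f$ and let $\eps\to0$. This gives $\liminf_n\QQ[HV_n(I)]\ge\EE_\pi[HV(I)]$ for $H\ge0$ and all intervals $I$. The expected total masses converge. Approximating a random time $S$ from below by simple ones, we obtain
\begin{equation}\label{tail}
\limsup_n\QQ[V_n[S,\infty)]\le\EE_\pi[V[S,\infty)].
\end{equation}
Also $\pi(p_s\bar u_n)\to\pi(p_su)$, so \eqref{future} gives $\QQ[r_n(s)]\to0$.

Let $K_jg=\EE_\cdot[\int_{D_j}^\infty e^{-2\alpha s}g(X_s)\,ds]$. This operator is the difference between $R_{2\alpha}$ and the resolvent of the process killed on $\Lambda_j$, so it is symmetric on $L^2(m)$. Hence
\[
\sum_j\tE\big[(K_jh,e_j)\big]=\sum_j\tE\big[(h,K_je_j)\big]=\int_0^\infty e^{-2\alpha s}\QQ[r_n(s)]\,ds\to0 .
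\]
Let $S_l=\inf\{t:e^{-\alpha t}R_{2\alpha}h(X_t)<1/l\}$. The supermartingale $e^{-2\alpha t}R_{2\alpha}h(X_t)$ is strictly positive before $\zeta$, and hence so are its left limits. Thus $\lim_lS_l\ge\zeta$. Separating the cases $D_j<S_l$ and $D_j\ge S_l$ gives $e_j\le lK_jh+\EE_\cdot[V_n[S_l,\infty)]$. Therefore
\[
\max_je_j^2\le l\sum_je_jK_jh+\EE_\cdot[V_n[S_l,\infty)].
\]
Integrate with respect to $\tP\times\pi$, use \eqref{tail}, and let $l\to\infty$. This proves (H2).

\emph{Statement {\rm(b)} implies {\rm(H1)}.} Let $p^n_t$ and $p^A_t$ be the semigroups of $X$ killed at $\tau_n$ and at $\tau$. By Lemma~\ref{initial}, $(p_t^ng,g')\to(p_t^Ag,g')$ in probability for $g,g'\in L^2(m)$. Since $\|p_t^ng\|_2^2=(p^n_{2t}g,g)$, it follows that $\|p_t^ng-p_t^Ag\|_2\to0$ in probability.

Let $0\le g\le1$ and $I_k=(k\delta,(k+1)\delta]$. By \eqref{returns},
\[
\EE_\cdot[N_n(I_k)]\ge p_{k\delta}(p_\delta-p_\delta^n)g-e^{\alpha\delta}\EE_\cdot[r_n(k\delta)].
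\]
So, for each $l$, $u_n$ dominates a sequence which converges in $L^1(\tP\times\pi)$ to
\[
\sum_{k<l}e^{-\alpha(k+1)\delta}\,\EE_\cdot\big[(1-e^{-A(I_k)})\,g(X_{(k+1)\delta})\big].
\]
As $g\uparrow1$, $l\to\infty$ and $\delta\to0$, this function tends to $u$ in $L^1(\pi)$. Hence $(u-\bar u_n)^+\to0$ in $L^1(\pi)$. Since $\pi(\bar u_n)\to\pi(u)$, (H1) follows.

\emph{The energy hypothesis and {\rm(H2)} imply {\rm(H1)}.} For measures of finite energy, the spectral theorem gives
\[
\int G_\alpha\mu\,d\mu'=\int_\alpha^\infty(G_\lambda\mu,G_\lambda\mu')\,d\lambda .
\]
Consequently $F_n(\lambda,x)=G_\lambda\bar\gamma^n(x)$ converges weakly to $F(\lambda,x)=G_\lambda\eta(x)$ in $L^2((\alpha,\infty)\times E,\,d\lambda\,dm)$. Let $F_n^*=\max_jG_\lambda\bar\gamma_j$. Since $F_n^*\le F_n\wedge\max_j\bar e_j$, this sequence is bounded in $L^2$ and tends to zero locally in measure. So it tends to zero weakly. Moreover
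\[
(F_n-F_n^*)^2\le F_n^2-F_nF_n^*\le\sum_{i\ne j}G_\lambda\bar\gamma_i\,G_\lambda\bar\gamma_j .
\]
By \eqref{energy}, $\limsup\|F_n-F_n^*\|_2\le\|F\|_2$. Hence $F_n-F_n^*\to F$ in norm, and $F_n\to F$ locally in measure. We have $\bar u_n\ge F_n(\lambda,\cdot)$, and $F(\lambda,\cdot)\uparrow u$ as $\lambda\downarrow\alpha$. It follows that $(u-\bar u_n)^+\to0$ in $L^1(\pi)$, which gives (H1).
\end{proof}

\section{Examples}

\subsection{Moving holes}
Let $W$ be standard Brownian motion in $\mathbb R^d$, $d\ge3$. The centers of the holes are $\kappa_n$ independent copies $\xi^j$, independent of $W$, of a process
\[
\xi_t=\xi_0+\int_0^tb_s\,ds+\varsigma B_t .
\]
Here $\varsigma\ge0$, $B$ is a Brownian motion in some filtration, and $b$ is any bounded progressively measurable process. Assume that $\xi_t$ has a density $\rho(t,\cdot)$, with $\rho$ bounded on $[0,\infty)\times\mathbb R^d$. No Markov property is required. With $\varsigma=0$, any random motion with bounded speed and bounded densities is allowed.

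Let $\mathsf v_d$ be the volume of the unit ball, and let $k_d=d(d-2)\mathsf v_d/2$ be its capacity for $\frac12\Delta$.

\begin{proposition}\label{moving}
Suppose that $\varrho_n\to0$ and $\kappa_n\varrho_n^{d-2}\to c<\infty$. Let $\tau_n$ be the first time at which $|W_t-\xi^j_t|\le\varrho_n$ for some $j$. For every initial law of $W$, \eqref{stable} and \eqref{cox} hold with
\[
A_t=c\,k_d\,(1+\varsigma^2)\int_0^t\rho(s,W_s)\,ds .
\]
\end{proposition}
For Brownian centers this is Smoluchowski's rate, which is known from the study of interacting Brownian spheres (\cite{ln}, \cite{sznitman}).

\begin{proof}
Let $X$ be the space-time process on $[0,\infty)\times\mathbb R^d$. Write $r=\varrho_n$ and $\Lambda_j=\{(t,x):|x-\xi^j_t|\le r\}$. Take $\pi=\alpha\pi_0R_\alpha$, where $\pi_0$ is a standard Gaussian law at time zero. Then $\pi$ is equivalent to Lebesgue measure, (AC) holds, and all martingales are continuous. Below, $K$ denotes various constants.

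We first show that $\bar u_n\to u$ uniformly. Start $X$ at $(s,x)$, and let $Y_t$ be its spatial position minus $\xi^1_{s+t}$. In the joint filtration, $Y$ is a Brownian motion with variance parameter $a=1+\varsigma^2$ and bounded drift. We compute the mean of
\[
O=\int_0^\infty e^{-\alpha t}\one_{\{|Y_t|\le r\}}\,dt
\]
in two ways.

The density of $Y_t$ is a Gaussian smoothing of a bounded function, so it has Lipschitz constant at most $Kt^{-1/2}$. Its value at zero is $p_t\rho(s,x)$. Hence the mean of $O$ is $\mathsf v_dr^d(R_\alpha\rho(s,x)+o(1))$, uniformly in $(s,x)$.

Next let $\psi$ be the bounded solution of $(\alpha-\frac a2\Delta)\psi=\one_{\{|y|\le r\}}$. Scaling and comparison with the Newtonian potential of a ball show that $\psi\le Kr^2$, and that $\psi=r^2(\mathsf v_d/(ak_d)+o(1))$ on $|y|=r$. The gradient of the resolvent kernel is at most $K|y|^{1-d}$, so
\[
|\nabla\psi(y)|\le Kr\,(1\wedge r/|y|)^{d-1}\le Kr^{5/2}|y|^{-3/2}.
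\]
For Brownian motion with any starting point, the mean of $|W_t|^{-9/4}$ is at most $Kt^{-9/8}$. Apply Girsanov's theorem and H\"older's inequality on the last $t\wedge1$ units of time. They show that the conditional mean of $|Y_{D_1+t}|^{-3/2}$, given the past at $D_1$, is at most $K(t\wedge1)^{-3/4}$. By the It\^o--Krylov formula, the conditional mean of $O$ differs from $e^{-\alpha D_1}\psi(Y_{D_1})$ by at most $Kr^{5/2}e^{-\alpha D_1}$.

For finite $D_1$ we have $|Y_{D_1}|=r$ unless $D_1=0$, and the latter event has probability at most $Kr^d$. Thus, up to an error at most $Kr^{d+2}$, the mean of $O$ is $\bar e_1(s,x)\,r^2(\mathsf v_d/(ak_d)+o(1))$. Comparing the two expressions gives $\bar u_n=\kappa_n\bar e_1\to c\,ak_dR_\alpha\rho=u$ uniformly.

This proves (H1) and \eqref{sharp}. The argument applies to every discount rate, and $\QQ_\nu(\tau_n\le1/(\alpha+\beta))\le e\,\nu(\bar u_n^\beta)$. So every $\nu$ is clear. Also $\nu R_\alpha\ll\pi$ for every $\nu$.

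It remains to check the second part of \eqref{weak}. Let $\omega_k$ be the oscillation of $\xi^1$ on $[kr^2,(k+1)r^2]$. Under $\PP_{\pi_0}$ the spatial position has uniformly bounded densities. So the probability of visiting $\Lambda_1$ during this interval is at most $K(r+\omega_k)^d$. Therefore
\begin{align*}
C(\Lambda_1)&=\alpha\int_0^\infty\EE_{\pi_0}[e^{-\alpha(s+D_1\circ\theta_s)}]\,ds\\
&\le K\sum_{k\ge0}(k+1)r^2e^{-\alpha kr^2}(r+\omega_k)^d .
\end{align*}
The $L^2(\tP)$-norm of the right side is at most $Kr^{d-2}$. Hence $\sum_j\tE[C(\Lambda_j)^2]\le Kr^{d-2}\to0$, and Theorem~\ref{main} applies.
\end{proof}

\subsection{Forms without absolute continuity}
Let $\cE$ be symmetric and satisfy a super Poincar\'e inequality \cite{wang}: for each $\eps>0$ there is $b(\eps)$ with $\|g\|_2^2\le\eps\cE(g,g)+b(\eps)\|g\|_1^2$. Since $\|e_j\|_1\le\Cp(\Lambda_j)/\alpha$,
\[
\sum_j\|e_j\|_2^2\le\Big(\eps+b(\eps)\alpha^{-2}\max_j\Cp(\Lambda_j)\Big)\sum_j\Cp(\Lambda_j).
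\]
So (H2) holds if the largest capacity tends to zero in probability and the expected total capacity is bounded. By Theorem~\ref{symmetric}, the theorem of \cite{bn} holds for these forms without (AC). A logarithmic Sobolev inequality implies a super Poincar\'e inequality, so this covers the Ornstein--Uhlenbeck process on Wiener space.

\subsection{Counterexamples}\label{counter}
\emph{Inequality \eqref{energy} is not necessary.} For Brownian motion in $\mathbb R^3$, take $n$ copies of one ball with $\alpha$-capacity $n^{-2}$. Then $\bar\gamma^n$ has mass $1/n$ and energy one, so its potential tends weakly to zero in $D(\cE)$. Condition \eqref{sharpform} holds with $\eta=0$, but the left side of \eqref{energy} equals one.

\emph{Condition {\rm(H2)} cannot be omitted.} On $\mathbb R\times[0,1]$, let the first coordinate be a Brownian motion and let the second be constant. Put $\Lambda_j=\{0\}\times[(j-1)/n,j/n]$ for $j\le n$. Then $\bar\gamma^n=\eta=\sqrt{2\alpha}\,\delta_0\times dy$ for all $n$, and the left side of \eqref{energy} is zero. But $\tau_n$ is the entrance time of $\{0\}\times[0,1]$ for every $n$, and this is not $\tau$. In particular, (AC) cannot simply be deleted from \cite[Theorem 2.1]{bn}.

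\emph{Condition {\rm(J)} cannot be omitted.} On $[0,\infty)\times[0,1]$, let $X$ move to the right at unit speed and jump at rate one to a uniform point of $\{0\}\times[0,1]$. Take $\pi=e^{-x}dx\,dy$ and the same holes. Off $\Lambda_j$ we have $e_j=1/(1+n\alpha)$. So (H1), (H2) and \eqref{sharp} hold with $A_t=t$. But $\tau_n$ is the first jump time of $X$. It has the same law as $\tau$ and is a function of the path, so it does not converge stably to $\tau$.

\section{Potential theory facts}\label{background}
The following known results were used. For (P1)--(P3) see \cite[II.2, II.3, IV.3 and V.2]{bg} and, for the theory of right processes, \cite{sharpe}.
\begin{description}
\item[(P1)] The points of a Borel set which are not regular for it form a semipolar set. The lower limit of a sequence of $\lambda$-excessive functions dominates a $\lambda$-excessive function, with which it agrees off a semipolar set.
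\item[(P2)] Excessive functions are almost surely right continuous along paths. Since $\pi p_t\ll\pi$, an inequality between two such functions which holds $\pi$-a.e.\ therefore holds off a $\pi$-polar set.
\item[(P3)] (Motoo's theorem.) Suppose that the $\alpha$-potential of a continuous additive functional $A$ is finite and equals $v+v'$, where $v,v'$ are $\alpha$-excessive. Then $v=\EE_\cdot[\int_0^\infty e^{-\alpha t}f(X_t)\,dA_t]$ for a measurable $f$ with $0\le f\le1$.
\item[(P4)] Every sequence $\tau_n$ of stopping times has a subsequence converging stably to a randomized stopping time \cite{bc}. Its survival process $Z$ is adapted, nonincreasing and right continuous. Along the subsequence, $\one_{\{\tau_n>t\}}\to Z_t$ weak$^*$ in $L^\infty$ for all $t$ outside a countable set.
\item[(P5)] For a quasi-regular Dirichlet form, the exceptional sets are the $m$-polar sets \cite[IV.5]{mr}, and semipolar sets are $m$-polar (\cite{silverstein}, \cite{fitz}).
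\item[(P6)] In the same setting, with quasi-continuous versions throughout, the following hold (\cite{mr}, \cite{fitz}; see also \cite[Section 9]{bn}). For a Revuz measure $\mu$ and $g\ge0$, $\int g\,G_\alpha\mu\,dm=\int\hat G_\alpha g\,d\mu$. If $\mu$ has finite energy, then $\cE_\alpha(G_\alpha\mu,g)=\int g\,d\mu$ for $g\in D(\cE)$.

For compact $L$ and $g\in D(\cE)$, the function $g_L=\EE_\cdot[e^{-\alpha D_L}g(X_{D_L})]$ belongs to $D(\cE)$, and $\cE_\alpha(g_L,g')=0$ whenever $g'\in D(\cE)$ vanishes q.e.\ on $L$. If $L$ has an equilibrium measure $\gamma$, then $G_\alpha\gamma=\EE_\cdot[e^{-\alpha D_L}]$ q.e.

Finally, let $\mu$ be finite with finite energy, and let $g$ be $\alpha$-excessive. If $G_\alpha\mu\le g$ holds $\mu$-a.e., then it holds q.e.\ (the domination principle).
\end{description}

\end{document}
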